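\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\renewcommand{\labelenumi}{\textup{(\arabic{enumi})}}
\newcommand{\sig}{\mathrm{sig}}
\newcommand{\eps}{\varepsilon}

\title{Positional Determinacy of Borel Games\\ with Infinitely Many Colours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider games of infinite duration on arbitrary graphs whose positions
carry colours from a countable set. A winning condition is \emph{bipositional}
if every game with this condition is positionally determined. Gr\"adel and
Walukiewicz proved that the min-parity condition on $\omega$ is bipositional,
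and that it is essentially the only such Muller condition. For finitely many
colours, Berthon and Le Roux have described the prefix-independent
bipositional conditions.

In this paper we characterise all bipositional Borel conditions over countably
many colours. The prefix-independent ones are precisely the \emph{stack
conditions}. Here each colour stands for a stack, and each pair of colours has
a priority that is at most the height up to which their stacks agree. The least
priority seen infinitely often decides the play; if there is none, the limit of
the stacks does. Conditions that depend on prefixes are characterised by a
stack condition on their automaton of residuals, together with two order
properties.

It follows that bipositional conditions can have arbitrarily high Borel rank.
Unlike in the finite case, they cannot be recognised on one-player games. If
there is a proper class of Woodin cardinals, the characterisation holds for all
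determined conditions, Borel or not.
\end{abstract}

\section{Motivation}

Parity games can be won without memory \cite{EJ,Mostowski}, and much of the
theory of automata on infinite objects rests on this fact. It is therefore
natural to ask for a complete list of the winning conditions that give both
players positional strategies on all arenas, finite or infinite. Answers are
known in three situations.
\begin{enumerate}
\item For \emph{Muller conditions} over countably many colours, Gr\"adel and
Walukiewicz \cite{GW} showed that the list consists of the conditions that
reduce to the min-parity condition on $\omega$.
\item For prefix-independent conditions over \emph{finitely many colours},
Berthon and Le Roux \cite{BL} showed that it consists of the parity conditions
on pairs of consecutive colours. They also showed that this description fails
for infinitely many colours.
\item If the colours are placed on \emph{edges} rather than positions, the
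requirement is much stronger. Among prefix-independent conditions only finite
parity conditions meet it, by a theorem of Colcombet and Niwi\'nski \cite{CN}.
Casares and Ohlmann \cite{CO} extended this classification to conditions that
depend on prefixes.
\end{enumerate}

This leaves open the setting of \cite{GW}, with infinitely many colours on
positions, as soon as one goes beyond Muller conditions. The difficulty lies in
the plays on which no colour occurs infinitely often. A Muller condition gives
all of them to the same player, and the analysis of cycles that underlies (2)
and (3) does not reach them.

We settle this case for all Borel conditions. We introduce stack conditions,
which include the conditions in (1) and (2), and prove that they admit
positional strategies (Theorem~\ref{thm:stack}). Our main result is the
converse: a prefix-independent Borel condition over countably many colours is
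bipositional only if it is a stack condition (Theorem~\ref{thm:tail}). We then
drop prefix independence (Theorem~\ref{thm:main}). These results are proved in
ZFC. Under a large cardinal hypothesis we also drop the restriction to Borel
sets (Theorem~\ref{thm:woodin}).

\section{Introduction}

\subsection{Games and strategies}

An \emph{arena} is a directed graph without dead ends, of any size and degree,
whose positions are divided between Player~0 and Player~1 and are coloured by a
function $\Omega$ with values in a set $C$. The owner of the current position
chooses the next one. A \emph{winning condition} is a set $W\subseteq
C^\omega$. Player~0 wins a play if its sequence of colours is in $W$, and
Player~1 wins it otherwise. A strategy is \emph{positional} if its moves depend
on the current position only.

As in \cite{GW}, a game is \emph{positionally determined} if the two winning
regions cover the arena and each player has one positional strategy that wins
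from all of her region. We call $W$ \emph{bipositional} if this holds on every
arena. We give $C$ the discrete topology and $C^\omega$ the product topology.
Games with Borel conditions are determined \cite{Martin}. Our reference for
descriptive set theory is \cite{Kechris}.

It will be useful to restrict which colours may follow each other. A
\emph{colour graph} is a directed graph $G$ with vertex set $C$. A coloured
graph is \emph{over $G$} if its colouring maps edges to edges of $G$. Unless
stated otherwise, a \emph{path} is an infinite path of $G$; it may repeat
vertices. A \emph{tail condition} on $G$ is a set $W$ of paths such that
deleting the first colour of a path never changes its winner. It is
bipositional if all its games on arenas over $G$ are positionally determined.
The prefix-independent conditions are the tail conditions on the complete graph
with loops.

A \emph{segment} is a finite path of $G$ with at least one edge. Finite paths
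are concatenated by identifying the last vertex of one with the first vertex of
the next. Two segments are \emph{parallel} if they have the same first vertex
and the same last vertex.

\subsection{Stack conditions}

A \emph{priority function} $p$ maps the edges of $G$ to
$\omega\cup\{\infty\}$. For a path $x=x_0x_1\dots$ we put
\[ \ell_p(x)=\liminf_{n\to\infty} p(x_n,x_{n+1}). \]
Suppose that every colour $a$ is given a \emph{stack} $\pi(a)\in\Gamma^*$, for
some set $\Gamma$, and that
\begin{equation}\label{eq:stack}
p(a,b)\le|\pi(a)\wedge\pi(b)|\qquad\text{for every edge $(a,b)$ of $G$,}
\end{equation}
where $\wedge$ denotes the longest common prefix. One may think of a move as
popping the stack down to height $p(a,b)$ and then pushing new symbols. If
$\ell_p(x)=\infty$, the stacks $\pi(x_n)$ converge to an infinite word, the
\emph{limit stack} $\pi(x)\in\Gamma^\omega$.

\begin{defi}
A tail condition $W$ is a \emph{stack condition} if there are $\pi$ and $p$
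satisfying \eqref{eq:stack}, and a set $Z\subseteq\Gamma^\omega$, such that for
every path $x$,
\[ x\in W\iff \ell_p(x)\text{ is finite and even, or }
   \ell_p(x)=\infty\text{ and }\pi(x)\in Z. \]
\end{defi}

If $Z$ is Borel, so is $W$. Here are three examples.
\begin{description}
\item[Parity games on $\omega$] are obtained with a single stack symbol,
$|\pi(a)|=a$, $p(a,b)=\min(a,b)$ and $Z=\Gamma^\omega$.
\item[Parity games on pairs,] with finitely many priorities, are obtained by
giving all colours the same, sufficiently high, stack.
\item[Limit games] have $C=\{0,1\}^*$, $\pi(a)=a$, $p(a,b)=|a\wedge b|$ and an
arbitrary set $Z\subseteq\{0,1\}^\omega$.
\end{description}

\section{Stack games}

We first show that stack conditions need no memory. The method is that of
\cite{GW}: at every position we copy the move made at a minimal occurrence in a
strategy forest, and occurrences are compared by ordinal signatures and by
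ancestors. The new point is that the ancestors also determine the limit stack.

\begin{thm}\label{thm:stack}
In a game with a stack condition, over any set of colours, each player has a
positional strategy that wins from all of her winning region.
\end{thm}

\begin{proof}
It suffices to treat Player~0, since the players are exchanged by putting a new
symbol under every stack, adding $1$ to $p$ and complementing $Z$. For each
position in her winning region take the tree of finite plays consistent with
some winning strategy. In the resulting forest every infinite path is won by
Player~0. Its nodes and edges inherit stacks and priorities. Fix a well-order
of the nodes.

For a node $s$ and even $i$, let $k_i(s)$ be the earliest ancestor of $s$,
possibly $s$ itself, such that all edges between it and $s$ have priority
greater than $i$. For odd $i$, write $s\succ_i t$ if $t$ is a proper descendant
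of $s$ and the least priority between them is $i$. This relation has no
infinite descending chain; let $k_i(s)$ be the ordinal rank of $s$ in it. We
compare the tuples $\sig_j(s)=\langle k_0(s),\dots,k_{j-1}(s)\rangle$
lexicographically.

Along an edge $(s,t)$ of priority $q$, the entries $k_i$ with $i<q$ do not
increase, and $k_q$ decreases if $q$ is odd. Hence
\begin{equation}\label{eq:sig}
\sig_j(t)\le\sig_j(s)\ \text{ for }j\le q,\qquad
\sig_{q+1}(t)<\sig_{q+1}(s)\ \text{ if $q$ is odd.}
\end{equation}
For a winning position $v$ with a stack of height $h$, choose an occurrence
$s(v)$ in the forest that minimises $\sig_{h+1}$. It minimises all shorter
signatures as well. Let Player~0 move at $v$ as she does at $s(v)$.

Consider a play $v_0v_1\dots$ from the winning region that follows this
strategy. Let $x$ be its colour sequence and $s_n=s(v_n)$. The node $s_n$ has a
child that is an occurrence of $v_{n+1}$, and the priority $q$ of this move is
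at most the stack height at $v_{n+1}$. So \eqref{eq:sig} holds with $s_n$ and
$s_{n+1}$ in place of $s$ and $t$. If $\ell_p(x)$ were an odd number $q$, then
$\sig_{q+1}(s_n)$ would eventually never increase and would decrease infinitely
often, which is impossible.

It remains to consider $\ell_p(x)=\infty$. Then each $\sig_j(s_n)$ is
eventually constant. For even $i$ let $r_i$ be the final value of $k_i(s_n)$.
The node $r_i$ is an ancestor of $r_{i+2}$, and the edges between them have
priority greater than $i$. Such edges preserve the first $i+1$ stack symbols.
Comparing $r_i$ with $s_n$ for large $n$, we see that the stack at $r_i$ begins
with the first $i+1$ symbols of $\pi(x)$. So the nodes $r_i$ determine an
infinite branch whose priorities tend to infinity and whose limit stack is
$\pi(x)$. Player~0 wins this branch, and therefore $\pi(x)\in Z$.
\end{proof}

\begin{cor}
There are prefix-independent bipositional conditions of arbitrarily high Borel
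rank over a countable set of colours.
\end{cor}

\begin{proof}
Take limit games with Borel sets $Z$. The map that sends an infinite word to
the sequence of its prefixes is a continuous reduction of $Z$ to $W$.
\end{proof}

\section{Ordered graphs}\label{sec:order}

For the converse we have to extract structure from positional strategies. In
this section $W$ is a bipositional tail condition on a \emph{bipartite} colour
graph $G$, with sides $C^0$ and $C^1$. For a graph $K$ over $G$ we write $K_a$
for its set of vertices of colour $a$.

The first lemma is a version of Ohlmann's construction of monotone graphs
\cite{Ohlmann}. That construction needs a neutral colour. We avoid it by
alternating between the two sides of $G$, a device that also appears in Sun
\cite[Section~4]{Sun}.

\begin{lem}\label{lem:order}
Let $K$ be a graph over $G$ whose infinite paths are all won by
Player~$\sigma$. Assume that every vertex has successors, all of one colour.
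Then the sets $K_a$ can be well-ordered so that all infinite paths are still
won by Player~$\sigma$ after adding an edge $s\to r'$ for every edge $s\to r$
and every $r'\le r$.
\end{lem}

\begin{proof}
We treat the colours in $C^0$. The enlarged graph again satisfies the
hypotheses, so we can then repeat the argument for $C^1$.

Consider the following arena. The positions of Player~$\sigma$ are the
non-empty sets $X\subseteq K_a$ with $a\in C^0$, coloured by $a$. From $X$ she
moves to a position $\hat s$ with $s\in X$, which has the colour of the
successors of $s$. From there her opponent moves to any $X'$ such that $s\to
s'\to s''\in X'$ for some $s',s''$. She wins from every $X$ by always
continuing with such an $s''$. So she has a positional winning strategy, that
is, a choice function $c$.

Well-order $K_a$ by repeatedly removing the element that $c$ selects from what
is left. Then $c(X_r)=r$ for $X_r=\{s:s\ge r\}$. Add the required edges into
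the colours of $C^0$. An infinite path $r_0r_0'r_1r_1'\dots$ of the new graph
that starts in $C^0$ has the same colours as the play $X_{r_0}\hat
r_0X_{r_1}\hat r_1\dots$, which follows $c$.
\end{proof}

\begin{defi}
A \emph{scheme} for Player~$\sigma$ is a directed multigraph with coloured
vertices, in which every edge is labelled by a segment from the colour of its
source to the colour of its target, and some edges are \emph{marked}. We
require that a marked edge can be reached from every vertex, and that every
infinite walk with infinitely many marked edges spells a path won by
Player~$\sigma$.
\end{defi}

With a scheme we associate a graph $K$. Its vertices, called \emph{states}, are
the pairs $(w,h)$ of a vertex $h$ of the scheme and an arbitrary segment $w$
ending in the colour of $h$. The colour of $(w,h)$ is the first colour of $w$.
Let $I(h)$ be the non-empty set of states $(w,h')$ such that $w$ is spelled by
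a walk from $h$ to $h'$ whose last edge is marked. If $w$ has several edges,
the only successor of $(w,h)$ is obtained by deleting the first one. If $w$ is
a single edge, the successors of $(w,h)$ are the states in $I(h)$.

Lemma~\ref{lem:order} applies to $K$. We fix the well-orders and add the edges
that it provides. Thus, if a state leads to $s$ along a segment $w$, it also
leads along $w$ to every $s'\le s$.

For a finite path $w$ from $a$ to $b$ and $s\in K_b$, let $w\cdot s$ be the
least state of $K_a$ that leads to $s$ along $w$. Such a state exists, because
we can put $w$ in front of the first component of $s$. By the preceding
observation the map $s\mapsto w\cdot s$ is monotone, and consequently
$vw\cdot s=v\cdot(w\cdot s)$. We apply these maps to sets elementwise. For
non-empty $I,J\subseteq K_a$ we write
\[
J\sqsubseteq I\ \text{ if }\ \forall s\in J\ \exists r\in I\ (s\le r),
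\qquad
J\ll I\ \text{ if }\ \exists r\in I\ \forall s\in J\ (s\le r).
\]
Both relations are preserved by the maps $s\mapsto w\cdot s$. A chain of these
relations yields $\sqsubseteq$, and it yields $\ll$ if one of its links is
$\ll$. Since the order is linear,
\begin{equation}\label{eq:total}
I\sqsubseteq J\quad\text{or}\quad J\ll I .
\end{equation}
The two relations, and part (2) below, correspond to the weak and strong steps
between cuts in \cite[Section~3.1]{Sun}.

\begin{lem}\label{lem:calc}
The following hold for segments and non-empty sets of states whose colours
match.
\begin{enumerate}
\item If the scheme has an edge from $h$ to $h'$ labelled $w$, then $w\cdot
I(h')\sqsubseteq I(h)$. If the edge is marked, then $w\cdot I(h')\ll I(h)$.
\item If $w_n\cdot J_{n+1}\sqsubseteq J_n$ for all $n$, with $\ll$ for
infinitely many $n$, then Player~$\sigma$ wins $w_0w_1\cdots$.
\item Let $J_0,\dots,J_n$ be given. If $(w_1\cdots w_n)\cdot J_n\ll J_0$, then
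$w_i\cdot J_i\ll J_{i-1}$ for some $i$.
\item If $vw\cdot J'\sqsubseteq I$ and $v\cdot J\not\ll I$, then $w\cdot
J'\sqsubseteq J$. Here $w$ may have length zero.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $(w',h'')\in I(h')$, then $(ww',h'')\in I(h)$ leads to it along $w$. If
the edge is marked, then $(w,h')\in I(h)$ leads along $w$ to every state of
$I(h')$.

(2) After grouping segments we have $\ll$ for all $n$. Let $s_n\in J_n$ be
witnesses and put $r_n=w_n\cdot s_{n+1}$, so that $r_n\le s_n$. Then $r_n$
leads along $w_n$ to $s_{n+1}$, and hence to $r_{n+1}$. This gives an infinite
path of $K$.

(3) If the conclusion fails for all $i\ge2$, then $J_{i-1}\sqsubseteq w_i\cdot
J_i$ for these $i$ by \eqref{eq:total}. Hence $w_1\cdot J_1\sqsubseteq
(w_1\cdots w_n)\cdot J_n\ll J_0$.

(4) Otherwise $J\ll w\cdot J'$, and so $v\cdot J\ll vw\cdot J'\sqsubseteq I$.
\end{proof}

\section{Prefix-independent games}\label{sec:tail}

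In this section $W$ is a bipositional Borel tail condition on a countable
colour graph $G$. Until Section~\ref{sec:build} we assume that $G$ is
bipartite.

Our plan is as follows. When two paths with different winners meet infinitely
often, one of them overrules the other, as a smaller priority overrules a
larger one. We show that this relation is well-founded. By induction along it
we build one priority function that explains all such conflicts. What remains
of $W$ can then be read off from a limit stack.

\subsection{Domination}

A \emph{thread} is an infinite sequence $\bar u=(u_0,u_1,\dots)$ of consecutive
segments. Its winner, and the value $\ell_p(\bar u)$, are those of the path
$u_0u_1\cdots$. The place where $u_i$ begins is its $i$-th \emph{checkpoint}. A
\emph{coarsening} is obtained by keeping only some infinite set of checkpoints
and deleting whatever precedes the first of them. As there are countably many
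segments, the threads form a Polish space.

Threads are \emph{parallel} if their $i$-th segments are parallel for all $i$.
A \emph{mixture} of a finite family $F$ of parallel threads takes, for each
$i$, the $i$-th segment of one of them. We identify mixtures with elements of
$F^\omega$.

\begin{defi}
A thread $\bar u\in F$ \emph{dominates} $F$ if there is an infinite set
$D\subseteq\omega$ such that every mixture that takes $u_i$ for infinitely many
$i\in D$ has the same winner as $\bar u$.
\end{defi}

These mixtures form a comeagre set, so two threads that dominate the same
family have the same winner. Domination is preserved under common coarsenings,
and under passing to a subfamily that contains $\bar u$.

\begin{lem}\label{lem:dom}
Every non-empty finite family $F$ of parallel threads has a dominating member.
\end{lem}

\begin{proof}
The mixtures won by Player~0 form a Borel set that is invariant under finite
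changes. Such a set is meagre or comeagre \cite[8.47]{Kechris}. So there are
dense open sets $O_k\subseteq F^\omega$ such that one player, say $\sigma$,
wins all mixtures in $\bigcap_kO_k$. By a standard construction there are a
mixture $\xi$ and a partition of $\omega$ into consecutive finite intervals
$P_k$ such that
\begin{equation}\label{eq:pattern}
\text{every mixture that agrees with $\xi$ on $P_k$ lies in }
O_0\cap\dots\cap O_k .
\end{equation}
Indeed, there are finitely many ways to fill the places before $P_k$, and we
prolong $P_k$ and $\xi$ to deal with each of them in turn.

Form a scheme on the checkpoints. For every member of $F$ it has an edge from
$i$ to $i+1$, labelled by the $i$-th segment of that member. For every $k$ it
has a marked edge that spans $P_k$ and is labelled by the corresponding part of
$\xi$. By Lemma~\ref{lem:calc}(1) and (3), each $P_k$ contains an $i$ such that
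the $i$-th segment $w$ of $\xi$ satisfies $w\cdot I(i+1)\ll I(i)$. Infinitely
many of these segments come from the same thread. By Lemma~\ref{lem:calc}(1)
and (2), this thread dominates $F$.
\end{proof}

\begin{defi}
We write $\bar y\lhd\bar x$ if the two threads have different winners and $\bar
y$ has a coarsening $\bar y'$, parallel to $\bar x$, such that $\bar x$
dominates $\{\bar y',\bar x\}$.
\end{defi}

An infinite ascending chain would simulate a max-parity condition. The simple
counterexample for max-parity in \cite{GW} does not suffice to exclude this,
because the colours may reveal how long the play has lasted, and because we
know nothing about plays with unbounded priorities.

\begin{lem}\label{lem:wf}
There is no infinite chain $\bar y^0\lhd\bar y^1\lhd\cdots$.
\end{lem}

\begin{proof}
Suppose there is one. We may assume that Player $n\bmod 2$ wins $\bar y^n$. The
checkpoints of $\bar y^{n+1}$ are identified with an infinite subset of those
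of $\bar y^n$. Choose an increasing sequence of checkpoints of $\bar y^0$ whose
$i$-th member belongs to $\bar y^i$. For $i\ge n$ let $e^n_i$ be the part of
$\bar y^n$ between the $i$-th member and the next, and for $i<n$ let
$e^n_i=e^0_i$. The threads $\bar e^n$ are parallel, and $\bar e^{n+1}$
dominates $\{\bar e^n,\bar e^{n+1}\}$.

No $\bar e^j$ with $j<n$ dominates $\{\bar e^0,\dots,\bar e^n\}$, since
otherwise both $\bar e^j$ and $\bar e^{j+1}$ would dominate $\{\bar e^j,\bar
e^{j+1}\}$. By Lemma~\ref{lem:dom}, therefore, $\bar e^n$ dominates this
family, with some set $D_n$. Group the indices into intervals so that the
$i$-th interval meets $D_0,\dots,D_i$, and coarsen all threads accordingly. We
then have:
\begin{equation}\label{eq:max}
\text{if $(n_i)$ is bounded, Player $(\limsup n_i)\bmod 2$ wins }
e_0^{n_0}e_1^{n_1}e_2^{n_2}\cdots.
\end{equation}

For $m<n<i<j$ and $\eps\in\{0,1\}$, define the \emph{block} $B_\eps(m,n,i,j)$
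as follows. It starts at checkpoint $m$, follows $\bar e^0$ to checkpoint $i$,
then $\bar e^1$ to checkpoint $j-1$, and then $\bar e^{2n+\eps}$ to checkpoint
$j$. An infinite set $\{m_0<m_1<\cdots\}$ continuously determines the path
\[ B_0(m_0,m_1,m_2,m_3)\,B_1(m_3,m_4,m_5,m_6)\,B_0(m_6,m_7,m_8,m_9)\cdots. \]
The Galvin--Prikry Theorem \cite[19.11]{Kechris} says that for every partition
of the infinite subsets of $\omega$ into two Borel classes there is an infinite
$M$ whose infinite subsets all lie in one class. So we find $M$ such that one
player, say $\sigma$, wins the paths of all infinite subsets of $M$. From now
on all block parameters are taken from $M$. We obtain a scheme for
Player~$\sigma$ on $M\times\{0,1\}$ in which $B_\eps(m,n,i,j)$ labels a marked
edge from $(m,\eps)$ to $(j,1-\eps)$.

Player~$\sigma$ loses $\bar e^{1-\sigma}$. Of the first two parts of a block,
call the one that follows this thread the \emph{waiting phase}. For $n<\tau$ in
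$M\setminus\{\min M\}$, let $S_\eps(n,\tau)$ be the set of states
$(w,(j,1-\eps))$ such that $w$ is the rest, from checkpoint $\tau$ on, of a
block $B_\eps(m,n,i,j)$ whose waiting phase contains checkpoint $\tau$. The
following are immediate from the form of the blocks.
\begin{itemize}
\item[(a)] For $m<n$, every state in $S_\eps(n,\tau)$ is reached from some
state in $I(m,\eps)$ using segments of $\bar e^0$ and $\bar e^1$ only.
\item[(b)] For $\tau<\tau'$, some state in $S_\eps(n,\tau)$ leads along $\bar
e^{1-\sigma}$ to a state in $S_\eps(n,\tau')$.
\end{itemize}
Call $n$ \emph{$\eps$-stable} if for infinitely many $n'>n$ there is a
$\tau>n'$ such that $s\le s'$ for some $s\in S_\eps(n,\tau)$ and $s'\in
S_\eps(n',\tau)$.

We claim that almost all $n\in M$ are $\eps$-stable. Otherwise there are
unstable numbers $n_r$ and checkpoints $\tau_r$ in $M$, with
$n_0<\tau_0<n_1<\tau_1<\cdots$, such that all of $S_\eps(n_{r+1},\tau_{r+1})$
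lies below all of $S_\eps(n_r,\tau_{r+1})$. By (b), choose $s_r\in
S_\eps(n_r,\tau_r)$ leading along $\bar e^{1-\sigma}$ into
$S_\eps(n_r,\tau_{r+1})$. Then $s_r$ also leads to $s_{r+1}$. So $K$ has an
infinite path that spells a tail of $\bar e^{1-\sigma}$, which is impossible.

By the claim there are a $0$-stable $n_0$ and a $1$-stable $n_1$ such that
$\max(2n_0,2n_1+1)$ has the parity of $1-\sigma$. Given $(m,\eps)$, apply the
stability of $n_\eps$ with some $n'>m$. By (a), some state in $I(m,\eps)$ leads
to $s'$, and hence to $s\in S_\eps(n_\eps,\tau)$. In turn, $s$ leads to every
state of some $I(j,1-\eps)$. The whole passage uses only $\bar e^0$, $\bar e^1$
and, in its last step, $\bar e^{2n_\eps+\eps}$. Repeating this we get an
infinite path of $K$ that Player~$\sigma$ loses by \eqref{eq:max}, a
contradiction.
\end{proof}

A \emph{signal} for Player~$\sigma$ is a pair $(\bar v,\bar u)$ of parallel
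threads such that she loses $\bar v$ but wins every mixture that takes
infinitely many $u_i$. A common coarsening of a signal is a signal. We have to
know that signals can be found in a definable way.

\begin{lem}\label{lem:unif}
There is an analytic set $Q$ of quadruples $(\bar y,\bar x,\bar v,\bar u)$
whose projection to the first two components is $\lhd$, and in each of which
$(\bar v,\bar u)$ is a signal, $\bar v$ is a coarsening of $\bar y$, and
\[ \ell_q(\bar u)\ge\min(\ell_q(\bar y),\ell_q(\bar x))
   \quad\text{for every priority function $q$.} \]
In particular, $\lhd$ is analytic.
\end{lem}

\begin{proof}
We use a familiar uniform version of the Baire property. Let $X$ be a Polish
space. A \emph{Borel family} of open sets $O(z)\subseteq2^\omega$ is given by
Borel sets $X_s\subseteq X$, for finite binary words $s$; the set $O(z)$ is the
union of the cylinders $[s]$ with $z\in X_s$. The statements that $[s]$ misses
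$O(z)$, that $O(z)$ is dense and, by compactness, that $[s]\subseteq O(z)$ are
Borel in $z$.

For every Borel set $B\subseteq X\times2^\omega$ there are Borel families $O_k$
such that, for all $z$, the sets $O_k(z)$ with $k\ge1$ are dense and the
section $B_z$ agrees with $O_0(z)$ on their intersection. This is clear for
products of a Borel set with a cylinder, and it passes to countable unions. For
complements, replace $O_0(z)$ by the interior $O'(z)$ of its complement, and
add $O_0(z)\cup O'(z)$ to the dense sets.

Apply this to the space of parallel pairs $z=(\bar y',\bar x)$, with $B_z$ the
set of mixtures that have the same winner as $\bar x$. Suppose that $\bar y'$
and $\bar x$ have different winners. By Lemma~\ref{lem:dom}, $\bar x$ dominates
the pair exactly if $B_z$ is comeagre, that is, if $O_0(z)$ is dense. In that
case there are $\xi$ and $(P_k)$ satisfying \eqref{eq:pattern} for the sets
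$O_k(z)$, and \eqref{eq:pattern} is a Borel property of $z$, $\xi$ and $(P_k)$.
Grouping $\bar y'$ and $\xi$ according to $(P_k)$ gives a signal $(\bar v,\bar
u)$. Let $Q$ consist of all quadruples that arise in this way from some
coarsening $\bar y'$ of $\bar y$.
\end{proof}

\subsection{Sound priority functions}

\begin{defi}
A priority function $p$ is \emph{sound} if every path $x$ with finite
$\ell_p(x)$ is won by Player $\ell_p(x)\bmod2$. A set of threads is
\emph{covered} if there is a sound $p$ such that $\ell_p$ is finite on all its
members. A set of segments is \emph{small} if there are a sound $p$ and a
number $k$ such that each of its members has an edge of priority at most $k$.
\end{defi}

The constant function $\infty$ is sound. If $S$ is small, then the set of
threads with infinitely many segments in $S$ is covered.

\begin{lem}\label{lem:sound}
\leavevmode
\begin{enumerate}
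\item A countable union of covered sets is covered.
\item Let $p$ be sound and $\bar y\lhd\bar x$. If $\ell_p(\bar y)$ or
$\ell_p(\bar x)$ is finite, then $\ell_p(\bar x)<\ell_p(\bar y)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Given sound functions $p_j$, let $p=\min_j(p_j+2j)$. Only finitely many $j$
contribute values below a given bound, so $\ell_p=\min_j(\ell_{p_j}+2j)$. Hence
$p$ is sound and covers whatever some $p_j$ covers.

(2) Let $q$ be the minimum of the two values, and let $D$ witness the
domination. Some mixture takes the segments of $\bar x$ at infinitely many
indices in $D$ and has $\ell_p=q$. So Player $q\bmod2$ wins $\bar x$ and loses
$\bar y$, which excludes $\ell_p(\bar y)=q$.
\end{proof}

Let $p$ be sound. A signal $(\bar v,\bar u)$ for Player~$\sigma$ is
\emph{$p$-maximal} if
\begin{description}
\item[(M1)] for each $i$, all edges of $v_i$ and $u_i$ have priority at least
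$i$, and
\item[(M2)] Player~$\sigma$ wins every path $z=u_{i_0}w_0u_{i_1}w_1\cdots$ with
$\ell_p(z)=\infty$, where $i_0<i_1<\cdots$ and the $w_j$ are arbitrary finite
paths.
\end{description}
The next lemma is the heart of the proof. It turns a tree of signals, whose
segments may be long and depend on the history, into one set of single edges.

\begin{lem}\label{lem:key}
Let $T$ be a rooted tree without leaves whose edges are labelled by pairs
$(v,u)$, so that every branch spells a $p$-maximal signal for Player~$\sigma$.
Then there is a node $t$ such that the second components of the labels in the
subtree at $t$ form a small set.
\end{lem}

\begin{proof}
We consider only nodes other than the root. Write $|t|$ for the depth of $t$,
and $a_t$ for the colour in which the two segments on the edge into $t$ end. If
$t'$ is a proper descendant of $t$, we write $t<t'$ and let $v_{t,t'}$ be the
concatenation of the first components between them.

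We form a scheme on these nodes. A tree edge labelled $(v,u)$ gives a marked
edge labelled $u$. In addition, for all $t<t'$ and \emph{every} segment $w$
from $a_t$ to $a_{t'}$ whose priorities are at least $|t|$, there is an
unmarked edge from $t$ to $t'$ labelled $w$. An infinite walk stays on one
branch and its priorities tend to infinity, by (M1). So this is a scheme for
Player~$\sigma$, by (M2).

There is a node $t_0$ such that
\[ v_{t_0,t}\cdot I(t)\not\ll I(t_0)\quad\text{for all }t>t_0. \]
Otherwise Lemma~\ref{lem:calc}(2) would give a branch whose thread $\bar v$ is
won by Player~$\sigma$. Put $k=|t_0|$, and let $G_k$ consist of the edges of
$G$ with priority at least $k$. Let $t,t'>t_0$, not necessarily on a common
branch, and let $w$ be a finite path of $G_k$ from $a_t$ to $a_{t'}$. Then
$v_{t_0,t}w$ labels an edge of the scheme from $t_0$ to $t'$. By
Lemma~\ref{lem:calc}(1) and (4),
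\begin{equation}\label{eq:coherent}
w\cdot I(t')\sqsubseteq I(t).
\end{equation}

This allows us to replace nodes by colours. For a colour $a$, let $J(a)$ be the
union of the sets $w\cdot I(t')$, where $t'>t_0$ and $w$ is a finite path of
$G_k$ from $a$ to $a_{t'}$. Then $e\cdot J(b)\subseteq J(a)$ for every edge
$e=(a,b)$ of $G_k$. By \eqref{eq:coherent} we have $I(t)\subseteq
J(a_t)\sqsubseteq I(t)$ for all $t>t_0$. Let
\[ E=\{e=(a,b)\in G_k:\ J(b)\ne\emptyset\text{ and }e\cdot J(b)\ll J(a)\}. \]
If a path of $G_k$ takes edges of $E$ infinitely often, then all sets $J(a)$
along it are non-empty, and Player~$\sigma$ wins it by
Lemma~\ref{lem:calc}(2). Hence the following function is sound:
\[ q(e)=\begin{cases}p(e)&\text{if }p(e)<k,\\
2k+\sigma&\text{if }e\in E,\\ \infty&\text{otherwise.}\end{cases} \]

Finally, consider a tree edge from $t>t_0$ to $t'$, labelled $(v,u)$. The
segment $u$ lies in $G_k$, the sets $J(a)$ along it are non-empty, and
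\[ u\cdot J(a_{t'})\sqsubseteq u\cdot I(t')\ll I(t)\sqsubseteq J(a_t). \]
By Lemma~\ref{lem:calc}(3), $u$ has an edge in $E$. So any child of $t_0$ is as
required.
\end{proof}

We now apply the usual pruning argument for covering analytic sets; compare
\cite{Solecki}.

\begin{cor}\label{cor:cover}
If $A$ is an analytic set of $p$-maximal signals, then $\{\bar u:(\bar v,\bar
u)\in A\}$ is covered.
\end{cor}

\begin{proof}
We may treat the signals of the two players separately. As $A$ is analytic, it
is the set of label sequences of the infinite branches of a countable labelled
tree. Call a node \emph{settled} if the set of threads $\bar u$ of the branches
through it is covered. By Lemma~\ref{lem:sound}(1), every unsettled node has an
unsettled child.

Suppose the root is unsettled. Then the unsettled nodes form a tree $T$ without
leaves; take $t\in T$ as in Lemma~\ref{lem:key}. The branches through $t$ that
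stay in $T$ give a covered set. Every other branch through $t$ passes one of
countably many settled nodes. So $t$ is settled, a contradiction.
\end{proof}

For a set $Y$ of threads let $Y^+=\{\bar x:\bar y\lhd\bar x\text{ for some
}\bar y\in Y\}$. If $Y$ is analytic, so is $Y^+$.

\begin{lem}\label{lem:step}
If $Y$ is analytic and $Y^{++}$ is covered, then $Y^+$ is covered.
\end{lem}

\begin{proof}
Let $p$ be sound and cover $Y^{++}$. Take the signals in the quadruples of $Q$
whose first component is in $Y$, and let $A$ be the set of all their common
coarsenings that satisfy (M1). This set is analytic.

We claim that every $(\bar v,\bar u)\in A$ satisfies (M2). Let it be a signal
for Player~$\sigma$, with $\bar v$ a coarsening of $\bar y\in Y$. Suppose she
loses a path $u_{i_0}w_0u_{i_1}w_1\cdots$ with $\ell_p=\infty$. By keeping only
every second $i_j$, we may assume that $w_j$ and $v_j'=v_{i_j+1}\cdots
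v_{i_{j+1}-1}$ are segments. We get three parallel threads
\begin{align*}
\bar y^*&=(v_{i_0},v_0',v_{i_1},v_1',\dots),\\
\bar x^*&=(u_{i_0},v_0',u_{i_1},v_1',\dots),\\
\bar z&=(u_{i_0},w_0,u_{i_1},w_1,\dots).
\end{align*}
By the definition of a signal, Player~$\sigma$ wins $\bar x^*$, and $\bar x^*$
dominates $\{\bar y^*,\bar x^*\}$. So $\bar y\lhd\bar x^*$. Note that $\bar
x^*$ is a mixture of $\bar y^*$ and $\bar z$. If $\bar y^*$ dominated $\{\bar
y^*,\bar z\}$, it would therefore dominate $\{\bar y^*,\bar x^*\}$, which is
impossible as the winners differ. By Lemma~\ref{lem:dom}, $\bar z$ dominates
$\{\bar y^*,\bar z\}$, and hence also $\{\bar x^*,\bar z\}$. Thus $\bar
y\lhd\bar x^*\lhd\bar z$ and $\bar z\in Y^{++}$, contrary to $\ell_p(\bar
z)=\infty$. This proves the claim.

By Corollary~\ref{cor:cover}, some sound $q$ covers the second components of
$A$. Now let $\bar y\in Y$ and $\bar y\lhd\bar x$, with $\ell_p(\bar
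x)=\infty$. Then $\ell_p(\bar y)=\infty$ by Lemma~\ref{lem:sound}(2). Choose
$(\bar y,\bar x,\bar v,\bar u)\in Q$. We have $\ell_p(\bar v)=\ell_p(\bar
u)=\infty$, so a common coarsening of $(\bar v,\bar u)$ lies in $A$. Hence
$\ell_q(\bar u)$ is finite, and by Lemmas~\ref{lem:unif} and
\ref{lem:sound}(2) so is $\ell_q(\bar x)$. Thus every member of $Y^+$ is
covered by $p$ or by $q$.
\end{proof}

\begin{prop}\label{prop:all}
The set of all $\bar x$ such that $\bar y\lhd\bar x$ for some $\bar y$ is
covered.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:wf} we can define ordinal ranks by $\rho(\bar
y)=\sup\{\rho(\bar x)+1:\bar y\lhd\bar x\}$. We show, by induction on
$\alpha\le\omega+2$, that $Y^+$ is covered whenever $Y$ is analytic and all its
members have rank less than $\alpha$. This is trivial for $\alpha=0$, and
Lemma~\ref{lem:step} gives the successor step.

Let $\alpha=\omega$. The sets $L_n=\{\bar y\in Y:\rho(\bar y)\ge n\}$ are
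analytic and have empty intersection. By Novikov's Separation Theorem
\cite[28.5]{Kechris}, such sets have Borel supersets $B_n$ with empty
intersection. So $Y$ is the union of the analytic sets $Y\setminus B_n$, to
which the induction hypothesis applies. Lemma~\ref{lem:sound}(1) completes the
induction.

Suppose some thread has rank greater than $\omega$. Then there are $\bar
y\lhd\bar x$ of ranks $\omega+1$ and $\omega$. Taking $Y=\{\bar y\}$, we find a
sound $p$ with $\ell_p(\bar x)$ finite. But Lemma~\ref{lem:sound}(2) implies
$\rho(\bar x)\le\ell_p(\bar x)$, a contradiction. So all ranks are at most
$\omega$, and we may take for $Y$ the set of all threads.
\end{proof}

\subsection{From priorities to stacks}\label{sec:build}

We no longer assume that $G$ is bipartite. Two paths \emph{meet} if their
colour sequences have a common infinite subsequence.

\begin{prop}\label{prop:flat}
There is a sound priority function $p$ such that any two paths with
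$\ell_p=\infty$ that meet have the same winner.
\end{prop}

\begin{proof}
If $G$ is bipartite, take $p$ from Proposition~\ref{prop:all}. Two paths that
meet have tails that can be cut into parallel threads. If their winners differ,
these threads are related by $\lhd$, by Lemma~\ref{lem:dom}, and $\ell_p$ is
finite on one of them.

In general, consider the bipartite graph on $C\times\{0,1\}$ that has the edges
$((a,i),(b,1-i))$ for every edge $(a,b)$ of $G$. The lift of $W$ to this graph
is a bipositional Borel tail condition, so we get a function $\tilde p$ for it.
Let $p(e)$ be the minimum of $\tilde p$ on the two lifts of $e$. Then
$\ell_p(x)$ is the minimum of $\ell_{\tilde p}$ on the two lifts of $x$, so $p$
is sound. If two paths meet, then by the pigeonhole principle so do suitable
lifts of them.
\end{proof}

\begin{lem}\label{lem:height}
For $p$ as in Proposition~\ref{prop:flat} there is an injective map
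$N:C\to\omega$ such that Player $N(a)\bmod2$ wins every path $x$ that visits
$a$ infinitely often and has $\ell_p(x)\ge N(a)$.
\end{lem}

\begin{proof}
Fix $a$ and consider the paths that visit it infinitely often. Any two of them
meet, so one player, say $\sigma$, wins all those with $\ell_p=\infty$. Suppose
that for infinitely many $k<\omega$ she loses one with $\ell_p=k$. For each
such $k$ we obtain a segment $w_k$ from $a$ to $a$ with least priority $k$, and
she loses $w_k^\omega$. Attach all these segments as cycles to one position of
Player~$\sigma$. She wins by running through them in increasing order, but she
loses with every positional strategy. This is a contradiction.

So every sufficiently large number of parity $\sigma$ can serve as $N(a)$.
Since $C$ is countable, the values can be chosen distinct.
\end{proof}

We can now put the pieces together.

\begin{thm}\label{thm:tail}
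For a Borel tail condition $W$ on a countable colour graph, and in particular
for a prefix-independent Borel condition over countably many colours, the
following are equivalent.
\begin{enumerate}
\item $W$ is bipositional.
\item $W$ is a stack condition.
\item $W$ is a stack condition with a countable alphabet $\Gamma$ and a Borel
set $Z$.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (3) implies (2), and (2) implies (1) by Theorem~\ref{thm:stack} and
Borel determinacy. Assume (1), and take $p$ and $N$ as above. Enumerate $C$ as
$c_0,c_1,\dots$, with repetitions if necessary. Let $\lambda_k(a)$ be the set
of pairs $(i,m)$ with $i,m\le k$ such that some finite path from $c_i$ to $a$
has only priorities $\ge m$. If $\ell_p(x)\ge k$, then from some point on the
sets $\lambda_k(x_n)$ can only grow, so they reach a final value
$\lambda_k(x)$. Define
\[ \pi(a)=\lambda_0(a)\lambda_1(a)\cdots\lambda_{N(a)-1}(a),\qquad
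   q(a,b)=\min\bigl(p(a,b),\,|\pi(a)\wedge\pi(b)|\bigr). \]
The stack alphabet is countable, and $\pi,q$ satisfy \eqref{eq:stack}. The
convergence just noted gives
\[ \ell_q(x)=\min\bigl(\ell_p(x),\ \liminf_n N(x_n)\bigr). \]
If this value is finite, it is either $\ell_p(x)$ or, as $N$ is injective, a
number $N(a)\le\ell_p(x)$ where $x$ visits $a$ infinitely often. Hence $q$ is
sound.

Now let $\ell_q(x)=\ell_q(y)=\infty$ and $\pi(x)=\pi(y)$, so that
$\lambda_k(x)=\lambda_k(y)$ for all $k$. Given $m$, let $n$ be so large that
$p\ge m$ on all edges of $x$ after $x_n$, and write $x_n=c_i$. For $k\ge i,m$
we have $(i,m)\in\lambda_k(x)=\lambda_k(y)$. So we can get from $x_n$ to every
sufficiently late $y_j$ along edges with $p\ge m$. The same holds with $x$ and
$y$ exchanged. We go back and forth with growing $m$, each time following $x$
or $y$ for at least one edge. This yields a path with $\ell_p=\infty$ that
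meets both $x$ and $y$. By Proposition~\ref{prop:flat}, $x$ and $y$ have the
same winner.

Thus, among the paths with $\ell_q=\infty$, those in $W$ and those outside $W$
have disjoint sets of limit stacks. Both sets are analytic, so by Lusin's
Theorem \cite[14.7]{Kechris} some Borel set $Z$ contains the first and avoids
the second. Then $\pi$, $q$ and $Z$ define $W$.
\end{proof}

\section{Arbitrary Borel games}

We now consider conditions $W\subseteq C^\omega$ that may depend on prefixes.
We follow the pattern found by Casares and Ohlmann \cite[Theorem~7.1]{CO} for
coloured edges. There are two differences: residuals are compared only at the
same colour, and their condition on cycles is replaced by one on infinite
sequences.

For $u\in C^*$ and $r\subseteq C^\omega$ let $u^{-1}r=\{x:ux\in r\}$. The set
of \emph{residuals at $a$} is
\[ R_a=\{(ua)^{-1}W:u\in C^*\}. \]
The \emph{residual graph} $G_W$ has the vertices $(a,r)$ with $r\in R_a$, and
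an edge from $(a,r)$ to $(b,b^{-1}r)$ for every $b\in C$. Let $\widehat W$ be
the set of its paths $(a_0,r_0)(a_1,r_1)\cdots$ such that $a_1a_2\cdots\in
r_0$. This is a tail condition. If $C$ is countable and $W$ is Borel, then
$G_W$ is countable and $\widehat W$ is Borel. Consider the following
properties.

\begin{description}
\item[(R1)] Every $R_a$ is finite and linearly ordered by inclusion.
\item[(R2)] Let $a_n\in C$ and $r_n\in R_{a_n}$, with $r_{n+1}\ne
a_{n+1}^{-1}r_n$ for infinitely many $n$. If $r_{n+1}\subseteq a_{n+1}^{-1}r_n$
for all $n$, then $a_1a_2\cdots\in r_0$. If $r_{n+1}\supseteq a_{n+1}^{-1}r_n$
for all $n$, then $a_1a_2\cdots\notin r_0$.
\item[(R3)] $\widehat W$ is a stack condition on $G_W$.
\end{description}

Let $v$ be a position of colour $a$. An \emph{entry} for $r\in R_a$ is a fresh
chain of positions that leads to $v$ and spells a word $u$ with $(ua)^{-1}W=r$;
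if $u$ is empty, the entry is $v$ itself. An \emph{exit} for $x\in C^\omega$ is
a fresh infinite chain that spells $x$ and can be entered from $v$.

\begin{lem}\label{lem:nec}
If $W$ is bipositional, then {\rm(R1)} and {\rm(R2)} hold, and $\widehat W$ is
bipositional.
\end{lem}

\begin{proof}
Take a position of Player~0 with colour $a$. If $r,r'\in R_a$ are incomparable,
give it entries for both, and exits for a word in $r\setminus r'$ and a word in
$r'\setminus r$. If $r_0\supsetneq r_1\supsetneq\cdots$ in $R_a$, give it, for
every $i$, an entry for $r_i$ and an exit for a word in $r_i\setminus r_{i+1}$.
In both cases she wins from every entry, but no single exit serves all of them.
Infinite ascending chains are excluded by the same argument for Player~1. This
proves (R1).

By symmetry it suffices to prove the first half of (R2). Take a chain
$v_0v_1\dots$ of positions of Player~0, with colours $a_n$ and entries for
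$r_n$. Whenever $r_n\subsetneq a_n^{-1}r_{n-1}$, give $v_n$ an exit for a word
in the difference. From the entry of $v_m$ she wins by taking the first exit
after $v_m$. But the exit at $v_n$ loses from the entry of $v_n$. So a
positional strategy that wins from all entries takes no exit, and therefore
$a_1a_2\cdots\in r_0$.

Finally, in an arena over $G_W$, recolour each position of colour $(a,r)$ by
$a$ and give it an entry for $r$. A play from this position is in $\widehat W$
exactly if the corresponding play from its entry is in $W$. So positional
determinacy passes from $W$ to $\widehat W$.
\end{proof}

\begin{lem}\label{lem:suff}
If {\rm(R1)--(R3)} hold, then in every game with condition $W$ each player has
a positional strategy that wins from all of her winning region.
\end{lem}

\begin{proof}
We treat Player~0; the other case is dual. The pairs $(v,r)$ with $r\in
R_{\Omega(v)}$ form an arena over $G_W$. By Theorem~\ref{thm:stack} she has a
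positional strategy $f$ that wins $\widehat W$ from all of her winning region
there. If some pair $(v,r)$ is in this region, let $r(v)$ be the least such
$r$, which exists by (R1). Let her move at $v$ as $f$ does at $(v,r(v))$.

Consider a resulting play $v_0v_1\dots$, with colours $a_n$, from a position
where she wins $W$. Then $r(v_0)\subseteq a_0^{-1}W$. As plays following $f$
stay in the winning region, all $r(v_n)$ are defined and $r(v_{n+1})\subseteq
a_{n+1}^{-1}r(v_n)$. If infinitely many of these inclusions are strict, she
wins by (R2). Otherwise the pairs $(v_n,r(v_n))$ eventually form a play that
follows $f$. Then $a_{n+1}a_{n+2}\cdots\in r(v_n)\subseteq(a_0\cdots
a_n)^{-1}W$ for large $n$, and she wins again.
\end{proof}

Together with Theorem~\ref{thm:tail} and Borel determinacy, the two lemmas give
the full characterisation.

\begin{thm}\label{thm:main}
A Borel winning condition over a countable set of colours is bipositional if,
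and only if, it satisfies {\rm(R1)}, {\rm(R2)} and {\rm(R3)}.
\end{thm}

\section{Further results}

\subsection{Conditions that are not Borel}

Beyond the Borel sets, determinacy itself can fail, even for limit games. But a
bipositional condition is determined on all arenas, and this is a strong
regularity property. A subset of a Polish space is \emph{universally Baire} if
its preimage under every continuous map from a space $\Lambda^\omega$, with
$\Lambda$ discrete, has the Baire property. We use the following known facts.
\begin{itemize}
\item The universally Baire sets form a $\sigma$-algebra that contains the
Borel sets and is closed under continuous preimages. They have the Baire
property and satisfy the conclusion of the Galvin--Prikry Theorem \cite{FMW}.
\item Suppose there is a proper class of Woodin cardinals. Then, by work of
Martin, Steel and Woodin, these sets are closed under projections and are
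$\kappa$-homogeneously Suslin for every $\kappa$. Hence a game of length
$\omega$, with moves from any set, is determined if its payoff is a continuous
preimage of such a set. See \cite{MS,Larson,Neeman}.
\end{itemize}

\begin{thm}\label{thm:woodin}
Assume that there is a proper class of Woodin cardinals. An arbitrary winning
condition over a countable set of colours is bipositional if, and only if, all
its games are determined and it satisfies {\rm(R1)--(R3)}.
\end{thm}

\begin{proof}
Lemmas~\ref{lem:nec} and \ref{lem:suff} make no definability assumption. So it
suffices to show that every bipositional tail condition $W$ on a countable
graph is a stack condition.

Let $f$ be a continuous map from $\Lambda^\omega$ to the paths. Consider the
Banach--Mazur game for $f^{-1}(W)$ inside a cylinder that fixes the first
colour of the image. The winner does not change if we require that the $n$-th
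move be long enough to fix the first $n+1$ colours. With this requirement it is
a game with condition $W$ on a tree, so it is determined. By the Banach--Mazur
Theorem \cite[8.33]{Kechris}, every non-empty open set has a non-empty open
subset in which $f^{-1}(W)$ is meagre or comeagre. Hence $f^{-1}(W)$ has the
Baire property, and $W$ is universally Baire.

We now repeat Section~\ref{sec:tail} with universally Baire sets in place of
Borel and analytic sets. The proofs of Lemmas~\ref{lem:dom} and \ref{lem:wf}
are unchanged. In Lemma~\ref{lem:unif} let $Q$ consist of all quadruples with
$\bar y\lhd\bar x$ that have the stated properties. This set is defined from
$W$ by quantification over Polish spaces, and \eqref{eq:pattern} shows that it
projects onto $\lhd$. In Proposition~\ref{prop:all} take $B_n=L_n$. In
Theorem~\ref{thm:tail} let $Z$ be the set of limit stacks of the paths in $W$
with $\ell_q=\infty$.

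Only Corollary~\ref{cor:cover} needs a new proof. We use a covering game in the
style of \cite{Kechris77}. Let $A$ be a universally Baire set of $p$-maximal
signals for one player. If the set of all segments is small there is nothing to
prove, so assume it is not. In each round, Coverer names a small set $S$.
Builder answers with a finite sequence of pairs of segments, in which at least
one second component is outside $S$. Builder wins if the concatenation of his
answers is in $A$. This game is determined.

Suppose Builder has a winning strategy. At each position keep, for each answer
that the strategy can give, one move of Coverer that provokes it. After
subdividing edges we get a tree without leaves whose branches spell members of
$A$. Lemma~\ref{lem:key} gives a node whose subtree has a small set $S$ of
second components. But the answer to $S$ at a position in this subtree lies in
the subtree and has a second component outside $S$. This is a contradiction.

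So Coverer has a winning strategy. Since Builder has countably many moves, it
names only countably many small sets. Let Builder try to spell a given $(\bar
v,\bar u)\in A$ against it. He must get stuck, which means that almost all
$u_i$ lie in one of these sets. By Lemma~\ref{lem:sound}(1), the second
components of $A$ form a covered set.
\end{proof}

We do not know whether Theorem~\ref{thm:woodin} can be proved in ZFC.

\subsection{One-player games}

Over finitely many colours, a prefix-independent condition is bipositional as
soon as it is positionally determined on the arenas in which one player owns
all positions \cite{BL}. For coloured edges this holds over every set of
colours \cite[Corollary~7.3]{CO}. In our setting the two-player game of
Lemma~\ref{lem:order} cannot be avoided.

\begin{prop}
Let $C=\{1,2,\dots\}$ and $W=\{x:\sum_n1/x_n<\infty\}$. All one-player games
with condition $W$ are positionally determined, but $W$ is not bipositional.
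\end{prop}

\begin{proof}
A play won by Player~0 visits each position finitely often. If she leaves each
position as at its last visit, she produces a subsequence of this play, which
she also wins. A play won by Player~1 either repeats no position, or closes a
cycle that can be repeated forever. So from each winning position the owner of
the arena has a winning play that follows a positional strategy. Well-order
these plays, and at each position follow the first one that passes through it.
The play being followed changes only finitely often, so this strategy wins from
the whole winning region.

Now consider the parallel segments $v_i=(2^i,2^i,2^{i+1})$ and
$u_i=(2^i,i+1,2^{i+1})$. Player~0 wins $\bar v$ and loses $\bar u$. Every
infinite $D\subseteq\omega$ has an infinite subset $D'$ with $\sum_{i\in
D'}1/(i+1)<\infty$, and exchanging the segments with indices in $D'$ changes
neither winner. So neither thread dominates. As all these segments have length
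two, the threads lift to parallel threads of the bipartite graph in the proof
of Proposition~\ref{prop:flat}. By Lemma~\ref{lem:dom}, $W$ is not
bipositional.
\end{proof}

\subsection{Uncountable sets of colours}

Theorem~\ref{thm:stack} holds for every set of colours. Whether
Theorem~\ref{thm:tail} does is left open. The question cannot be reduced to
countable sets of colours, even for Muller conditions; compare
\cite[Section~6.1]{GW}.

To see this, let $C=\omega_1$ and let Player~0 win if no colour occurs
infinitely often. Every restriction to countably many colours is bipositional
\cite{GW}. Give Player~0 a position of colour $\alpha$ for each infinite
$\alpha<\omega_1$. From it she moves to a position $(\alpha,n)$ of any colour
$n<\omega$, and Player~1 then moves to any $\beta>\alpha$. She wins by choosing
ever larger $n$. But a positional strategy chooses the same $n$ at infinitely
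many $\alpha$, and Player~1 defeats it by visiting an increasing sequence of
these.

\subsection{Related work}

Winning conditions that refer to the limit of a stack were studied on pushdown
arenas by Serre \cite{Serre}, who used them to obtain decidable games of high
Borel complexity. Theorem~\ref{thm:tail} shows that limits of stacks are forced
on us by positional determinacy alone, with no assumption on the arena.

For an arbitrary set of colours, Berthon and Le Roux \cite{BL} show that a
prefix-independent bipositional condition behaves like a finite parity
condition on the plays that return infinitely often to a given colour.
Lemma~\ref{lem:height} reflects the same phenomenon. For finite $C$ the
priorities in \eqref{eq:stack} are bounded, so Theorem~\ref{thm:tail} gives
back their parity conditions on pairs. Their theorem, like the classification
of Muller conditions in \cite{GW}, needs neither a Borel hypothesis nor large
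cardinals.

Much recent work concerns positional strategies for only one of the players, on
arenas with coloured edges. Ohlmann \cite{Ohlmann} characterises the conditions
with a neutral colour that have this property by well-ordered monotone graphs.
Casares, Ohlmann, Skrzypczak and Walukiewicz \cite{COSW} extend one player's
half of the parity theorem of \cite{GW} to infinite lexicographic products. Sun
\cite{Sun} proves that countable unions of prefix-independent positional
$\boldsymbol\Pi^0_3$ conditions are positional, and gives a
$\boldsymbol\Sigma^0_4$-complete example. Our examples of unbounded Borel rank
have their colours on positions, so they do not answer the corresponding
question for edges.

\end{document}
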